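\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tS}{\widetilde{S}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Global homogeneous solutions for an infinite suspension of rigid bodies in a three-dimensional incompressible viscous fluid}
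\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the time evolution of an infinite random suspension. The space $\R^3$ is filled with a Navier--Stokes fluid and with rigid bodies, which move freely under gravity and may collide. For every translation invariant initial law with finite energy per unit volume and zero mean flux, we obtain a global weak solution whose law is translation invariant and which satisfies an energy inequality in the mean. The volume fraction is arbitrary, and no separation, mixing or boundary regularity is assumed. This extends to suspensions the theorem of Vishik and Fursikov for a pure fluid, and to infinitely many bodies the existence theory of Feireisl. The proof combines a penalized problem on a random tiling with a local compactness property of the vorticity that is insensitive to contacts. As an application we bound the velocity fluctuations of a sedimenting suspension on every bounded time interval.
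\end{abstract}

\section{Introduction}

The bulk properties of a suspension are defined by considering an infinite, statistically homogeneous collection of rigid particles in a viscous fluid. This is the setting of Batchelor's computation of the settling speed \cite{Bat} and of the rigorous theory of Duerinckx and Gloria \cite{DG19,DG20,DG26}. In these works the law of the positions is prescribed, and a steady Stokes problem is solved around the particles. The particles are however carried by the flow, and the coupling of homogenization with the dynamics of the microstructure is described in \cite{Due} as completely open. The first question in this direction is whether the infinite system has a time evolution at all. To our knowledge it has not been answered. We answer it here, in the class of weak solutions, for a Navier--Stokes fluid in three dimensions.

For finitely many bodies, weak solutions were constructed in \cite{DE,CST,GLS,SST}. Global existence for several bodies in three dimensions, regardless of collisions, is due to Feireisl \cite{Fei}; see Bravin, Feireisl, Roy and Zarnescu \cite{BFRZ25} for a recent refinement. There one solves up to the first collision, merges the colliding bodies and starts again. Limits in which the number of moving bodies tends to infinity have been studied in dilute regimes \cite{Hof,FRZ,Due,BFRZ26}. For a fluid without particles, homogeneous solutions with infinite energy were constructed by Vishik and Fursikov \cite{VF}, see also \cite{FT}.

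These arguments do not carry over. In an infinite suspension there need not be a first collision, and contacts may percolate. The energy is bounded only in the mean, so a given realization has no \textit{a priori} bound in $L^\infty_tL^2_{\loc}$, and bodies could arrive from infinity in finite time. Moreover, forces can be transmitted along chains of bodies, so the pressure estimate that gives time compactness for a pure fluid is not available.

We therefore do not try to prove strong convergence of the approximate velocities. We write the convective term as $\curl u\times u$ and prove that the vorticity is compact in time. In the fluid this follows from the equation. In the bodies it follows from a kinematic fact: in three dimensions, the vorticity of an $H^1$ field cannot be confined to finitely many sets on which the field is rigid. The approximations use the penalization of Bost, Cottet and Maitre \cite{BCM}, in which the velocity is relaxed towards its projection on rigid fields and each body is moved by that projection.

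Section 2 contains the weak formulation, the penalized problem and the main theorem, which is proved in Section 3. Section 4 applies it to sedimentation. In Section 5 we compare it with earlier results and list what it leaves open. Three technical lemmas are proved in the appendix.

\section{Weak formulation and penalized problem}

The fluid has density $\rho_f>0$ and viscosity $\mu>0$, and the gravity $g\in\R^3$ is constant. The bodies belong to finitely many species. Each species $k$ has a constant positive density and a shape $\Sigma_k$. This is a nonempty compact connected set, equal to the closure of its interior, with barycenter at the origin. We write $B_R$ for the open ball of radius $R$ centered at the origin, and choose the unit of length so that $\Sigma_k\subset\overline{B_1}$. We set $\square=[0,1)^3$ and $D(v)=\frac12(\nabla v+\nabla v^T)$. Constants $C$ depend only on the densities and the shapes.

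A \emph{rigid field} is a field $x\mapsto V+\omega\times x$. For a body $S=X+Q\Sigma_k$ with $Q\in SO(3)$, let $P_S$ be the orthogonal projection of $L^2(S)^3$ on rigid fields. Thus $P_Sv=V+\omega\times(x-X)$, where
\begin{equation}\label{proj}
V=\frac1{|S|}\int_Sv\,dx,\qquad \omega=J_S^{-1}\int_S(x-X)\times v\,dx,\qquad |V|+|\omega|\le C\|v\|_{L^2(S)},
\end{equation}
and $J_S$ is the inertia tensor of $S$ for the unit density. We set
$$d(v,S)=\|v-P_Sv\|_{L^2(S)}.$$

\subsection{Weak formulation}

An \emph{initial state} $\zeta$ consists of a countable family of triples $(X_i^0,Q_i^0,k_i)$ and of a divergence free field $u^0\in L^2_\loc(\R^3)^3$. We require that the bodies $S_i^0=X_i^0+Q_i^0\Sigma_{k_i}$ have pairwise intersections of measure zero, and that $u^0$ be rigid on each of them. The bodies may touch. By comparing volumes, a unit cube contains at most $C$ centers $X_i^0$.

Let $\rho_i$ be the density of body $i$, and set $S_i(t)=X_i(t)+Q_i(t)\Sigma_{k_i}$ and $S(t)=\bigcup_iS_i(t)$. With $\mathbb T=2\mu D(u)-p\,\mathrm{Id}$, and $n$ the normal pointing into the fluid, the classical equations are
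\begin{gather}
\rho_f(\partial_tu+u\cdot\nabla u)=\dv\mathbb T+\rho_fg,\quad \dv u=0\qquad\text{in }\R^3\setminus S(t),\label{ns}\\
u=X_i'+\omega_i\times(x-X_i)\quad\text{on }S_i(t),\qquad Q_i'=\omega_i\times Q_i,\label{rigid}\\
\rho_i|S_i|\,(X_i''-g)=\int_{\partial S_i(t)}\mathbb Tn,\qquad \rho_i\,(J_{S_i(t)}\omega_i)'=\int_{\partial S_i(t)}(x-X_i)\times\mathbb Tn .\label{newton}
\end{gather}
Here $\omega_i\times Q_i$ is taken column by column. We define
$$\rho=\rho_f+\sum_i(\rho_i-\rho_f)\one_{S_i(t)},\qquad \rho^0=\rho(0),\qquad \mathcal S=\{(t,x):\ t\ge0,\ x\in S(t)\}.$$

\begin{definition}\label{def}
A divergence free field $u\in L^2_\loc([0,\infty);H^1_\loc(\R^3)^3)$ is a \emph{weak solution} with initial state $\zeta$ if there are motions $(X_i,Q_i)\in H^1_\loc([0,\infty);\R^3\times SO(3))$, starting from $(X_i^0,Q_i^0)$, with the following properties.
\begin{itemize}
\item[(i)] Only finitely many bodies meet a given ball during a bounded time interval, and $|S_i(t)\cap S_j(t)|=0$ for all $t\ge0$ and $i\ne j$.
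\item[(ii)] The relations (\ref{rigid}) hold almost everywhere.
\item[(iii)] For every divergence free $\varphi\in C_c^\infty([0,\infty)\times\R^3)^3$ such that $\supp D(\varphi)\cap\mathcal S=\emptyset$,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\R^3}\Big[\rho u\cdot\partial_t\varphi+\big(\rho u\otimes u-2\mu D(u)\big):D(\varphi)+\rho g\cdot\varphi\Big]dx\,dt+\int_{\R^3}\rho^0u^0\cdot\varphi(0)\,dx=0.
\end{equation}
\end{itemize}
\end{definition}

This is the local version of the formulation of \cite{Fei,BFRZ25}. By (i), the set $\mathcal S$ is closed. We call the connected components of $S(t)$ \emph{clusters}. Identity (\ref{weak}) contains (\ref{ns}), the weak form of (\ref{newton}) for each body while it touches no other, and the balance of linear and angular momentum for each finite cluster. Test functions vanish on infinite clusters, just as they vanish on bodies that touch the wall of a container.

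The motions are determined by $u$. Indeed, by (ii) they solve the differential equation
$$X_i'+\omega_i\times(x-X_i)=P_{S_i(t)}u,\qquad Q_i'=\omega_i\times Q_i.$$
By (\ref{proj}), its right-hand side is locally Lipschitz in $(X_i,Q_i)$, with a constant controlled by a local $H^1$ norm of $u(t)$. Gronwall's lemma gives uniqueness. The map from $(\zeta,u)$ to the motions therefore commutes with translations. It has a Borel graph, so it is measurable.

We now turn to random data. We view the family of triples as a locally finite counting measure, with the vague topology, and we number its atoms measurably. Initial states then lie in a Polish space $\mathcal Z$ on which translations act continuously. A random object is \emph{homogeneous} if its law is invariant under all translations of $\R^3$. For a homogeneous field $f$ we set
$$\av f=\E\int_\square f\,dx .$$
We consider a homogeneous law $\PP$ on initial states such that
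\begin{equation}\label{hyp}
\av{|u^0|^2}<\infty,\qquad \lim_{R\to\infty}\frac1{|B_R|}\int_{B_R}u^0\,dx=0\quad\text{in }L^2(\PP).
\end{equation}
The limit always exists, by the mean ergodic theorem. If $\PP$ is ergodic, the second condition reads $\av{u^0}=0$ and only fixes a Galilean frame. Every homogeneous configuration released from rest satisfies (\ref{hyp}).

\subsection{Penalized problem}

Let $\Omega$ be an open cube of side $L$, and let $I(\Omega)$ be the finite set of indices $i$ such that $S_i^0\subset\Omega$. Let
$$\mathcal V=\{v\in H^4_0(\Omega)^3:\ \dv v=0\}.$$
Its elements are extended by zero and belong to $C^2(\R^3)^3$. Given $\eps,\eta>0$ and $v^0\in\mathcal V$, we look for $u\in C^1([0,\infty);\mathcal V)$ with $u(0)=v^0$, and for motions $(X_i,Q_i)_{i\in I(\Omega)}$ starting from $(X_i^0,Q_i^0)$, such that for all $\varphi\in\mathcal V$
\begin{multline}\label{pen1}
\int\rho(\partial_tu+u\cdot\nabla u)\cdot\varphi+\eps\int\Delta^2\partial_tu\cdot\Delta^2\varphi+2\mu\int D(u):D(\varphi)\\
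+\frac1\eta\sum_{i\in I(\Omega)}\int_{S_i(t)}(u-P_{S_i(t)}u)\cdot\varphi=\int\rho g\cdot\varphi,
\end{multline}
where
\begin{gather}
X_i'+\omega_i\times(x-X_i)=P_{S_i(t)}u,\qquad Q_i'=\omega_i\times Q_i,\label{pen2}\\
\rho=\rho_f+\sum_{i\in I(\Omega)}(\rho_i-\rho_f)\one_{\tS_i(t)},\qquad \tS_i(t)=\Phi_t(S_i^0),\label{pen3}
\end{gather}
and $\Phi_t$ is the flow of $u$. The energy of this problem is
$$E(t)=\frac12\int\rho|u|^2+\frac\eps2\int|\Delta^2u|^2 .$$

The penalization term, the motion of the bodies by the projected velocity, and the transport of the density by the full velocity are as in \cite{BCM}, up to a density weight. The term in $\eps$ is a regularization of Voigt type \cite{Osk}, which turns the system into an ordinary differential equation. Each body appears in two forms. The set $S_i(t)$ is exactly rigid but may overlap its neighbors. The set $\tS_i(t)$ is deformed, but has the right volume and does not overlap the other sets $\tS_j(t)$. We shall use both.

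Our main result is the following.

\begin{theorem}\label{main}
Let $\PP$ be a homogeneous law on initial states that satisfies (\ref{hyp}). There exists a random pair $(\zeta,u)$ such that:
\begin{itemize}
\item[(a)] $\zeta$ has law $\PP$, and the pair $(\zeta,u)$ is homogeneous;
\item[(b)] almost surely, $u$ is a weak solution on $[0,\infty)\times\R^3$ with initial state $\zeta$;
\item[(c)] for almost every $t>0$ the mean energy is finite, $\av{u(t)}=0$, and
\begin{equation}\label{energy}
\frac12\av{\rho|u|^2}(t)+2\mu\int_0^t\av{|D(u)|^2}\,d\tau\le\frac12\av{\rho^0|u^0|^2}+\int_0^tg\cdot\av{\rho u}\,d\tau .
\end{equation}
\end{itemize}
\end{theorem}

The condition $\av{u(t)}=0$ is an essential part of the statement. When $u^0=0$, the uniform free fall $u=gt$ satisfies Definition \ref{def}. The condition excludes it. It expresses the backflow that a closed tank imposes on the fluid, as in \cite{Bat,DG20}.

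\section{Proof of Theorem \ref{main}}

We begin with the kinematic fact mentioned in the introduction. It requires no regularity of the sets and no separation between them.

\begin{lemma}\label{kin}
Let $U\subset\R^3$ be open, and let $S_1,\dots,S_N$ be compact subsets of $U$ of positive measure. Let $w\in H^1(U)^3$ coincide almost everywhere on each $S_i$ with a rigid field. If $\curl w=0$ almost everywhere in $U\setminus\bigcup_iS_i$, then $\curl w=0$ almost everywhere in $U$.
\end{lemma}

\begin{proof}
Let $w=R_i=V_i+\omega_i\times x$ on $S_i$, and set $b=\curl w$. Two $H^1$ functions have the same gradient almost everywhere on the set where they agree. Hence $b=2\omega_i$ almost everywhere on $S_i$, and $b=2\omega_1$ almost everywhere on $\{w=R_1\}$. The field $b$ is bounded, divergence free and compactly supported in $U$. Therefore $\int b\cdot\nabla f=0$ for all $f\in H^1_\loc(U)$.

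Let $\beta\in C_c^\infty(B_1)$ with $\beta(0)=1$. We use a renormalized test function in the manner of \cite{DL}, namely $f=(\omega_1\cdot x)\,\beta((w-R_1)/h)$ with $h>0$. This gives
\begin{equation}\label{renorm}
0=\int(\omega_1\cdot b)\,\beta\Big(\frac{w-R_1}h\Big)dx+\frac1h\int(\omega_1\cdot x)\,\nabla\beta\Big(\frac{w-R_1}h\Big)\cdot\big[(b\cdot\nabla)(w-R_1)\big]dx .
\end{equation}
The bracket vanishes outside $\bigcup_iS_i$, and on $S_i$ it equals $2(\omega_i-\omega_1)\times\omega_i$. So only the sets $S_i$ with $\omega_i\ne\omega_1$ contribute to the second integral. For such an $i$, the set $\{|R_i-R_1|\le h\}$ lies in a cylinder of radius $h/|\omega_i-\omega_1|$, and its intersection with $S_i$ has measure $O(h^2)$. The second term in (\ref{renorm}) is thus $O(h)$. Letting $h\to0$, we obtain by dominated convergence
$$0=\int_{\{w=R_1\}}\omega_1\cdot b\,dx\ge2|\omega_1|^2|S_1| .$$
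Hence $\omega_1=0$. The same argument applies to every $\omega_i$.
\end{proof}

\subsection{Homogeneous approximations and energy estimates}

The next lemma is proved in the appendix.

\begin{lemma}\label{ode}
(a) Problem (\ref{pen1})--(\ref{pen3}) has a unique global solution. It depends continuously on $v^0$ and on the initial positions of the bodies of $I(\Omega)$, and
\begin{equation}\label{enid}
\frac{dE}{dt}+2\mu\int|D(u)|^2+\frac1\eta\sum_{i\in I(\Omega)}d(u,S_i(t))^2=\int\rho g\cdot u .
\end{equation}
(b) Given $L,\eps,N>0$ and an integer $n\ge1$, there is $\eta>0$ such that every solution with $E(0)\le N$ satisfies, for all $i\in I(\Omega)$,
\begin{equation}\label{close}
\int_0^nd(u,S_i(t))^2\,dt\le\frac1n,\qquad \sup_{t\le n}d_H\big(\tS_i(t),S_i(t)\big)\le\frac1n,
\end{equation}
where $d_H$ is the Hausdorff distance.
\end{lemma}

Since $\rho$ is transported by $u$, equation (\ref{pen1}) gives, for every divergence free field $\varphi\in C_c^\infty([0,\infty)\times\Omega)^3$,
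\begin{multline}\label{penweak}
\iint\Big[\rho u\cdot\partial_t\varphi+\big(\rho u\otimes u-2\mu D(u)\big):D(\varphi)+\rho g\cdot\varphi\Big]+\int\rho(0)v^0\cdot\varphi(0)\\
=\frac1\eta\sum_{i\in I(\Omega)}\int_0^\infty\!\!\int_{S_i(t)}(u-P_{S_i(t)}u)\cdot\varphi-\eps\iint u\cdot\Delta^4\partial_t\varphi-\eps\int v^0\cdot\Delta^4\varphi(0).
\end{multline}

Let $\zeta$ have law $\PP$, and let $s$ be uniform on $[0,1]^3$ and independent of $\zeta$. At step $n$ we tile the space by the cubes $L_n(s+a+(0,1)^3)$, $a\in\Z^3$, and solve the penalized problem in each tile separately. The data and parameters are chosen in the following order.

\begin{enumerate}
\item Let $\kappa_r$ be a radial mollifier at scale $r$. We have $\av{|\kappa_r*u^0-u^0|^2}\to0$ as $r\to0$. By (\ref{hyp}) and the mean ergodic theorem, $\av{|\kappa_R*u^0|^2}\to0$ as $R\to\infty$. Choose $r,R$ so that $b_n=(\kappa_r-\kappa_R)*u^0$ satisfies $\av{|b_n-u^0|^2}\le4^{-n}$. The function $\kappa_r-\kappa_R$ is radial with zero integral, so it equals $-\Delta\Gamma$ with $\Gamma\in C_c^\infty(\R^3)$. Hence $b_n=\curl A_n$, where $A_n=\curl(\Gamma*u^0)$. This field is smooth and homogeneous, and all its derivatives have finite mean square.
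\item On each tile $\Omega$ set $v_n=\curl(\chi_\Omega A_n)$. Here the functions $\chi_\Omega\in C_c^\infty(\Omega)$ are translates of one cutoff, equal to $1$ at distance at least $1$ from $\partial\Omega$, with $C^1$ norm bounded independently of $L_n$. Then $\av{|v_n-b_n|^2}\le CL_n^{-1}\av{|A_n|^2+|\nabla A_n|^2}$. Choose $L_n\ge n$ so that this is at most $4^{-n}$.
\item Choose $\eps_n\le1/n$ so that $\eps_n\av{|\Delta^2v_n|^2}\le1/n$.
\item Define $u_n^0$ by replacing $v_n$ with $0$ in each tile where its energy $E(0)$ exceeds a threshold $N_n$. By dominated convergence we can choose $N_n$ so that $\av{|u_n^0-v_n|^2}\le4^{-n}$.
\item Choose $\eta_n$ by Lemma \ref{ode}(b), applied to $L_n,\eps_n,N_n$ and $n$.
\end{enumerate}

Let $u_n,\rho_n$ be the fields on $[0,\infty)\times\R^3$ obtained by putting together the solutions with data $u_n^0$. Let $I_n$ be the set of bodies that are initially contained in some tile. For $i\in I_n$ we denote by $X_i^n,Q_i^n,\omega_i^n,S_i^n,\tS_i^n$ the quantities computed in that tile. All of these are measurable functions of $(\zeta,s)$.

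Translating $\zeta$ and the tiling by the same vector preserves their joint law and translates the solution. So $\zeta$, the fields $u_n,\rho_n$ and the family of motions are jointly homogeneous. Moreover, if a field $f$ is built by the same rule in every tile, then $\av f=L_n^{-3}\,\E\int_\Omega f$, where $\Omega$ is the tile of index $a=0$.

By construction $\sum_n\av{|u_n^0-u^0|^2}<\infty$, so
\begin{equation}\label{init}
u_n^0\to u^0\quad\text{in }L^2_\loc(\R^3)\quad\text{almost surely and in mean square.}
\end{equation}
The densities $\rho_n$ are bounded above and below, and almost surely $\rho_n(0)=\rho^0$ on any given ball for $n$ large. It follows that
$$e_n:=\frac12\av{\rho_n(0)|u_n^0|^2}+\frac{\eps_n}2\av{|\Delta^2u_n^0|^2}\longrightarrow\frac12\av{\rho^0|u^0|^2}.$$
In each tile $u_n$ is divergence free and vanishes on the boundary. Hence $\av{u_n}=0$ and $\av{|\nabla u_n|^2}=2\av{|D(u_n)|^2}$. Averaging (\ref{enid}) gives
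\begin{equation}\label{enn}
\frac12\av{\rho_n|u_n|^2}(t)+2\mu\int_0^t\av{|D(u_n)|^2}\,d\tau\le e_n+\int_0^tg\cdot\av{\rho_nu_n}\,d\tau .
\end{equation}
By Gronwall's lemma, for every integer $m\ge1$,
\begin{equation}\label{bound}
\sup_{t\le m}\av{|u_n(t)|^2}+\int_0^m\av{|\nabla u_n|^2}\,dt\le C_m .
\end{equation}
Here and below $C_m$ may depend on $m,\mu,g$ and $\PP$, but not on $n$.

\subsection{Estimates for the trajectories}

We use Campbell's formula in the following form, see e.g.\ \cite{LP}. Let $(X_i^0,Y_i)$ be a random family of marked points whose law is invariant under translations of the points. Let $\nu(A)$ be the expected number of indices $i$ with $X_i^0\in\square$ and $Y_i\in A$. Then, for measurable $F\ge0$,
\begin{equation}\label{campbell}
\E\sum_iF(X_i^0,Y_i)=\int\!\!\int_{\R^3}F(x,Y)\,dx\,\nu(dY).
\end{equation}
In our applications $\nu$ has total mass at most $C$. For $m\le n$ define
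$$K_m^n=\sum_{i\in I_n,\ |X_i^0|\le m}\int_0^m|(X_i^n)'|^2dt,\qquad
W_m^n=\sum_{i\in I_n}(1+|X_i^0|)\,\one\Big\{\min_{t\le m}|X_i^n(t)|\le m+2\Big\}.$$
The first quantity controls the bodies that start near the origin. The second one controls the starting points of those that visit it.

\begin{lemma}\label{traj}
For $m\le n$ we have $\E K_m^n+\E W_m^n\le C_m$.
\end{lemma}

\begin{proof}
Let $t\le n$. The sets $\tS_i^n(t)$, $i\in I_n$, have pairwise negligible intersections and volumes bounded below. By (\ref{close}) they lie within distance $2$ of the points $X_i^n(t)$. So at most $C$ of these points lie in $\square$, and (\ref{proj}) gives
$$\sum_{i\in I_n}\one\{X_i^n(t)\in\square\}\,|(X_i^n)'(t)|^2\le C\int_{B_3}|u_n(t)|^2dx .$$
Take as marks the displacements $Y_i=X_i^n-X_i^0$ on $[0,m]$. By (\ref{campbell}), the expectation of the left-hand side is $\int|Y'(t)|^2\nu(dY)$. Hence (\ref{bound}) yields
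\begin{equation}\label{palm}
\int\!\!\int_0^m|Y'(t)|^2\,dt\,\nu(dY)\le C_m .
\end{equation}
Another application of (\ref{campbell}) gives $\E K_m^n\le C_m$.

Let $\ell(Y)$ be the length of the path $Y$. The set of points $x$ such that $|x+Y(t)|\le m+2$ for some $t\le m$ is the closed $(m+2)$-neighborhood of a curve of length $\ell(Y)$ issued from $0$. Its volume is at most $C_m(1+\ell(Y))$, and on it $|x|\le m+2+\ell(Y)$. Therefore
$$\E W_m^n\le C_m\int(1+\ell(Y))^2\,\nu(dY),$$
and the right-hand side is bounded by (\ref{palm}).
\end{proof}

By (\ref{bound}) and Lemma \ref{traj}, there are constants $c_m>0$, independent of $n$, such that
\begin{equation}\label{G}
G_n=\sum_{m\le n}c_m\Big(\|u_n\|^2_{L^2(0,m;H^1(B_m))}+K_m^n+W_m^n\Big)\qquad\text{satisfies}\qquad\E G_n\le1 .
\end{equation}
The core of the proof is the following deterministic statement.

\begin{proposition}\label{det}
Fix an initial state $\zeta$ and $s\in(0,1)^3$ such that $u_n^0\to u^0$ in $L^2_\loc$. Assume that, along a subsequence, $G_n$ is bounded and $u_n\to u$ in the sense of distributions. Then $u$ is a weak solution with initial state $\zeta$. Along a further subsequence, $\rho_n$ converges to the density $\rho$ of this solution in $L^p_\loc([0,\infty)\times\R^3)$ for all $p<\infty$.
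\end{proposition}

Its proof occupies the next three subsections. Subsequences are not relabeled.

\subsection{Passing to the limit in the rigid motions}\label{motions}

Let $\Omega_n$ be the tile that contains the origin. Since $s\in(0,1)^3$, any given ball lies in $\Omega_n$ for $n$ large, and any given body then belongs to $I(\Omega_n)$. The three quantities in (\ref{G}) are bounded, for $n\ge m$, by a constant $M_m$. Thus $u$ is divergence free and $u_n\rightharpoonup u$ weakly in $L^2(0,m;H^1(B_m))$ for each $m$. By the bound on $W_m^n$ and (\ref{close}),
\begin{equation}\label{far}
|X_i^0|>M_m\quad\Longrightarrow\quad\big(S_i^n(t)\cup\tS_i^n(t)\big)\cap B_m=\emptyset\qquad\text{for }i\in I_n,\ t\le m\le n .
\end{equation}
So only a fixed finite set of bodies matters in a bounded region of space-time.

Fix $i$ and $T$. By the bound on $K_m^n$, the sequence $X_i^n$ is bounded in $H^1(0,T)$. Hence $S_i^n(t)$ stays in a fixed ball, and $\omega_i^n$ is bounded in $L^2(0,T)$ by (\ref{proj}). After a diagonal extraction, for all $i$ and $T$,
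$$(X_i^n,Q_i^n)\to(X_i,Q_i)\ \text{ uniformly and weakly in }H^1(0,T),\qquad\omega_i^n\rightharpoonup\omega_i\ \text{ in }L^2(0,T).$$
In particular $Q_i'=\omega_i\times Q_i$. Let $S_i(t)$ be the limit bodies. They also avoid $B_m$ for $t\le m$ when $|X_i^0|>M_m$, which is the first part of Definition \ref{def}(i).

By (\ref{close}), both $S_i^n(t)$ and $\tS_i^n(t)$ converge to the compact set $S_i(t)$ in Hausdorff distance, uniformly on $[0,T]$. All three sets have the same volume, and the volume of the $\delta$-neighborhood of $S_i(t)$ tends to $|S_i(t)|$ as $\delta\to0$. Consequently
\begin{equation}\label{ind}
\one_{S_i^n(t)}\to\one_{S_i(t)},\qquad\one_{\tS_i^n(t)}\to\one_{S_i(t)}\qquad\text{in }L^1(\R^3),\text{ uniformly on }[0,T].
\end{equation}
The second convergence shows that $|S_i(t)\cap S_j(t)|=0$ for $i\ne j$. Together with (\ref{far}), it also gives $\rho_n\to\rho$ in $L^p_\loc$ for $p<\infty$. Finally, by (\ref{pen2}) and (\ref{close}),
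$$\one_{S_i^n(t)}\big(u_n-(X_i^n)'-\omega_i^n\times(x-X_i^n)\big)\to0\qquad\text{in }L^2((0,T)\times\R^3).$$
The first factor converges strongly by (\ref{ind}), and the second one converges weakly in $L^2_\loc$. This proves Definition \ref{def}(ii).

\subsection{Strong convergence of the vorticity}

Lemma \ref{kin} has the following quantitative form, of Ehrling type. It is proved in the appendix.

\begin{lemma}\label{ehr}
Let $B$ be a ball, $U\subset B$ an open set, and $S_1,\dots,S_N$ bodies contained in $U$. Let $\chi\in C_c^\infty(U)$ and $\alpha>0$. There exist an integer $M$ and fields $\psi_1,\dots,\psi_M\in C_c^\infty(U\setminus\bigcup_iS_i)^3$ such that, for all $w\in H^1(B)^3$,
$$\|\chi\curl w\|_{H^{-1}(\R^3)}\le\alpha\|w\|_{H^1(B)}+M\sum_{i=1}^Nd(w,S_i)+M\sum_{l=1}^M\Big|\int w\cdot\curl\psi_l\Big| .$$
\end{lemma}

We also need to compare $d(w,S)$ for two bodies $S,S'\subset B$. By (\ref{proj}), H\"older's inequality and the embedding $H^1(B)\subset L^6(B)$,
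\begin{equation}\label{comp}
d(w,S)\le\|w-P_{S'}w\|_{L^2(S)}\le d(w,S')+C_B\,|S\setminus S'|^{1/3}\|w\|_{H^1(B)} .
\end{equation}

\begin{lemma}\label{vort}
Let $U$ be a bounded open set, $\mathcal I\subset[0,\infty)$ a compact interval and $J$ a finite set of indices. Assume that, for all $t\in\mathcal I$, we have $S_i(t)\subset U$ for $i\in J$ and $S_i(t)\cap U=\emptyset$ for $i\notin J$. Then, for every $\chi\in C_c^\infty(U)$,
$$\chi\curl u_n\to\chi\curl u\qquad\text{strongly in }L^2(\mathcal I;H^{-1}(\R^3)).$$
\end{lemma}

\begin{proof}
Let $B$ be a ball containing $\overline U$. Fix $\alpha>0$ and $t_1\in\mathcal I$. Apply Lemma \ref{ehr} to the bodies $S_i(t_1)$, $i\in J$, and let $M,\psi_1,\dots,\psi_M$ be as given there. The supports of the $\psi_l$ are at positive distance from $S(t_1)$. By Section \ref{motions}, there is an interval $\mathcal I_1$, which is a neighborhood of $t_1$ in $\mathcal I$, such that for $t\in\mathcal I_1$ and $n$ large:
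\begin{itemize}
\item the supports of the $\psi_l$ meet none of the sets $S_i^n(t)$ and $\tS_i^n(t)$;
\item $MC_B\sum_{i\in J}\big(|S_i(t_1)\setminus S_i^n(t)|^{1/3}+|S_i(t_1)\setminus S_i(t)|^{1/3}\big)\le\alpha$.
\end{itemize}

Let $\phi=\curl\psi_l$. On its support we have $\rho_n=\rho_f$ and the penalization is absent. Also $\int\phi=0$. By (\ref{penweak}), the function
$$f_n(t)=\rho_f\int u_n\cdot\phi+\eps_n\int u_n\cdot\Delta^4\phi$$
satisfies on $\mathcal I_1$
$$f_n'(t)=\int\big(\rho_fu_n\otimes u_n-2\mu D(u_n)\big):D(\phi).$$
So $f_n$ is bounded in $W^{1,1}(\mathcal I_1)$, which embeds compactly in $L^2(\mathcal I_1)$. The term in $\eps_n$ tends to zero in $L^2(\mathcal I_1)$, and the weak limit of $u_n$ is $u$. Therefore $\int(u_n-u)\cdot\curl\psi_l\to0$ strongly in $L^2(\mathcal I_1)$. Together with (\ref{close}), this shows that
$$r_n(t):=M\sum_{i\in J}d(u_n(t),S_i^n(t))+M\sum_l\Big|\int(u_n-u)(t)\cdot\curl\psi_l\Big|$$
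tends to zero in $L^2(\mathcal I_1)$.

Now apply Lemma \ref{ehr} to $w=u_n(t)-u(t)$. We have
$$d(w,S_i(t_1))\le d(u_n(t),S_i(t_1))+d(u(t),S_i(t_1)).$$
We estimate the two terms by (\ref{comp}), with $S'=S_i^n(t)$ and $S'=S_i(t)$ respectively, and recall that $d(u(t),S_i(t))=0$. For almost every $t\in\mathcal I_1$ we obtain
$$\|\chi\curl(u_n-u)(t)\|_{H^{-1}}\le2\alpha\big(\|u_n(t)\|_{H^1(B)}+\|u(t)\|_{H^1(B)}\big)+r_n(t).$$
Finitely many intervals $\mathcal I_1$ cover $\mathcal I$. So the same inequality holds on $\mathcal I$, with the same factor $2\alpha$ and with a remainder that tends to zero in $L^2(\mathcal I)$. Hence
$$\limsup_{n\to\infty}\|\chi\curl(u_n-u)\|_{L^2(\mathcal I;H^{-1})}\le4\alpha\,\sup_n\|u_n\|_{L^2(\mathcal I;H^1(B))} .$$
Since $\alpha$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Passing to the limit in the momentum equation}

Let $\varphi$ be a test function as in Definition \ref{def}(iii), supported in $[0,T]\times B_R$. The compact set $\supp D(\varphi)$ and the closed set $\mathcal S$ are at a distance $\delta_0>0$ from each other. The $\delta_0$-neighborhood of a body $S_i(t)$ is connected, so $\varphi(t)$ is a rigid field on it.

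For $n$ large, it follows from Section \ref{motions} that each of the sets $S_i^n(t)$ and $\tS_i^n(t)$, $t\le T$, either lies in this neighborhood or misses $B_R$. Since $P_S$ is an orthogonal projection, the penalization term in (\ref{penweak}) is then exactly zero, as in \cite[Lemma 3.1]{BCM}. For the same reason $\rho_nD(\varphi)=\rho_fD(\varphi)$, and likewise $\rho D(\varphi)=\rho_fD(\varphi)$.

The terms in $\eps_n$ tend to zero. The other linear terms converge, by the weak convergence of $u_n$ and the strong convergence of $\rho_n$ and $u_n^0$. There remains the convective term. For a divergence free field $v\in H^1_\loc$,
$$\int v\otimes v:D(\varphi)=-\int(v\cdot\nabla v)\cdot\varphi=-\int\curl v\cdot(v\times\varphi).$$
By a partition of unity in time, it is therefore enough to prove that each $t_0\in[0,T]$ has a neighborhood $\mathcal I$ in $[0,\infty)$ such that, for every bounded measurable function $\theta$,
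\begin{equation}\label{lamb}
\int_{\mathcal I}\theta(t)\int\curl u_n\cdot(u_n\times\varphi)\,dx\,dt\longrightarrow\int_{\mathcal I}\theta(t)\int\curl u\cdot(u\times\varphi)\,dx\,dt .
\end{equation}

Let $F$ be the union of the clusters of $S(t_0)$ that are contained in $B_{R+1}$, and let $F'$ be the union of the other clusters. Both are unions of bodies from a locally finite family. So $F$ is compact, $F'$ is closed, and they are disjoint. Let $J$ be the finite set of bodies that make up $F$. Choose $\delta\in(0,1)$ with $2\delta<\delta_0$ and $\delta<\dist(F,F')$, the distance to an empty set being infinite.

Let $|t-t_0|<\delta$, and consider a cluster of $F'$. Its $\delta$-neighborhood is open and connected, and $D(\varphi(t))$ vanishes there. Thus $\varphi(t)$ is a rigid field on this neighborhood. The cluster has a point outside $B_{R+1}$, near which $\varphi(t)=0$, so this rigid field is zero. Hence $\varphi(t)$ is supported in the compact set
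$$Z=\{x\in\overline{B_R}:\ \dist(x,F')\ge\delta\}.$$
Set
$$U=\{x\in B_{R+2}:\ \dist(x,F')>\delta/2\}.$$
This open set contains $Z$ and $F$. The motions are continuous, and only finitely many bodies meet $B_{R+2}$ before time $T+1$. So the hypothesis of Lemma \ref{vort} holds on a compact neighborhood $\mathcal I\subset(t_0-\delta,t_0+\delta)$ of $t_0$ in $[0,\infty)$.

Take $\chi\in C_c^\infty(U)$ equal to $1$ on $Z$. We may replace $\curl u_n$ and $\curl u$ in (\ref{lamb}) by $\chi\curl u_n$ and $\chi\curl u$. Now $\chi\curl u_n$ converges strongly in $L^2(\mathcal I;H^{-1}(\R^3))$, while $u_n\times\varphi$ converges weakly in $L^2(\mathcal I;H^1(\R^3))$. This proves (\ref{lamb}), hence (\ref{weak}), and completes the proof of Proposition \ref{det}.\qed

\subsection{Passing to the limit in law}

We use a standard property of Young measures, see \cite{Bal}. A proof is included in the appendix.

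\begin{lemma}\label{young}
Let $z$ be a random variable in a Polish space $\mathcal A$, and let $y_n$ be Borel maps from $\mathcal A$ to a Polish space $\mathcal B$. Assume that the laws of $(z,y_n(z))$ converge weakly to $\Pi$. Then, for $\Pi$-almost every $(z,y)$, some subsequence of $(y_n(z))$ converges to $y$.
\end{lemma}

Extend all fields by zero for $t<0$, and let $\mathcal Y=H^{-1}_\loc(\R\times\R^3)^3$. This is a Polish space, in which bounded subsets of $L^2_\loc$ are relatively compact. Set
$$z=(\zeta,s)\in\mathcal Z\times[0,1]^3,\qquad y_n=(u_n,\sqrt{\rho_n}\,u_n,\rho_nu_n,G_n)\in\mathcal Y^3\times[0,\infty).$$
By (\ref{bound}) and (\ref{G}), the laws of $(z,y_n)$ are tight. Along a subsequence they converge to the law $\Pi$ of a random variable $(\zeta,s,u,q,j,G)$, in which $(\zeta,s)$ keeps its law. Translations are continuous on $\mathcal Z\times\mathcal Y^3$, so $(\zeta,u,q,j)$ is homogeneous. This proves (a).

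By Lemma \ref{young} and (\ref{init}), for $\Pi$-almost every point the hypotheses of Proposition \ref{det} hold along some subsequence, which may depend on the point. Note that $G_n$ is bounded along this subsequence because it converges to $G$. This proves (b). The strong convergence of $\rho_n$ shows in addition that $q=\sqrt\rho\,u$ and $j=\rho u$ almost surely.

It remains to prove (c). Let $\theta\in C_c^\infty(0,\infty)$ and $\chi\in C_c^\infty(\R^3)$ be nonnegative, with $\int\chi=1$, and set $\Theta(t)=\int_t^\infty\theta$. By (\ref{enn}) and homogeneity,
$$\E\int_0^\infty\!\!\int\chi\Big(\frac\theta2|\sqrt{\rho_n}\,u_n|^2+2\mu\Theta|D(u_n)|^2\Big)\le\Theta(0)\,e_n+\E\int_0^\infty\!\!\int\chi\Theta\,g\cdot\rho_nu_n .$$
The integral on the left is a nonnegative lower semicontinuous function of $y_n$. The integral on the right is a continuous function of $y_n$, and it is uniformly integrable by (\ref{bound}). The inequality therefore passes to the limit. Since $\theta$ is arbitrary, we obtain (\ref{energy}), with both sides finite, for almost every $t$. In the same way $\E\iint\theta\chi\,u_n=0$ passes to the limit and gives $\av{u(t)}=0$. Theorem \ref{main} is proved.\qed

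\section{Application to sedimentation}

Set
$$\sigma^2=\av{\rho^0}-\av{1/\rho^0}^{-1},\qquad\mathcal E(t)=\Big(\av{\rho^0|u^0|^2}^{1/2}+\sigma|g|\,t\Big)^2 .$$
For a single species of density $\rho_s$ and volume fraction $\lambda$,
$$\sigma^2=\frac{\lambda(1-\lambda)(\rho_s-\rho_f)^2}{\lambda\rho_f+(1-\lambda)\rho_s}.$$

\begin{corollary}\label{sed}
The solutions given by Theorem \ref{main} satisfy, for almost every $t>0$,
\begin{gather}
\av{\rho|u|^2}(t)+4\mu\int_0^t\av{|D(u)|^2}\,d\tau\le\mathcal E(t),\label{sed1}\\
\E\sum_{X_i^0\in\square}\big(|X_i'(t)|^2+|\omega_i(t)|^2\big)\le C\,\mathcal E(t).\label{sed2}
\end{gather}
Assume moreover that the initial distances between bodies are almost surely at least $\delta\in(0,1]$. Then the expected number of bodies with $X_i^0\in\square$ that touch another body during $[0,t]$ is at most $C\delta^{-2}t^2\mathcal E(t)$.
\end{corollary}

\begin{proof}
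We apply (\ref{campbell}) with the marks $(k_i,X_i-X_i^0,Q_i)$. The bodies do not overlap and keep their volumes, so $\av{\rho(t)}$ and $\av{1/\rho(t)}$ do not depend on $t$. With $c=\av{1/\rho^0}^{-1}$ we get $\av{(\rho-c)^2/\rho}=\sigma^2$. Since $\av u=0$,
$$g\cdot\av{\rho u}=g\cdot\av{(\rho-c)u}\le\sigma|g|\,\av{\rho|u|^2}^{1/2}.$$
By (\ref{energy}), the left-hand side of (\ref{sed1}) is at most
$$y(t)=\av{\rho^0|u^0|^2}+2\sigma|g|\int_0^t\av{\rho|u|^2}^{1/2}d\tau .$$
Thus $y'\le2\sigma|g|\sqrt y$, and $y\le\mathcal E$. This is (\ref{sed1}). Formula (\ref{campbell}) also gives
$$\av{\rho|u|^2\one_{S(t)}}=\E\sum_{X_i^0\in\square}\rho_i\big(|S_i|\,|X_i'|^2+\omega_i\cdot J_{S_i(t)}\omega_i\big),$$
and (\ref{sed2}) follows.

Let $\ell_i=\int_0^t(|X_i'|+|\omega_i|)\,d\tau$. This bounds the distance traveled by every point of body $i$, and $\int\ell^2\,d\nu\le Ct^2\mathcal E(t)$ by (\ref{sed2}). Call a body fast if $\ell_i\ge\delta/2$. Every contact involves a fast body. So if a body with $X_i^0\in\square$ has a contact, the center of some fast body, possibly the same one, comes within distance $3$ of $\square$. There are at most $C$ bodies with $X_i^0\in\square$. By (\ref{campbell}) and the volume bound used in Lemma \ref{traj}, the expected number in question is at most
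$$C\int(1+\ell)\,\one_{\{\ell\ge\delta/2\}}\,d\nu\le C\delta^{-2}\int\ell^2\,d\nu.\qedhere$$
\end{proof}

For a suspension released from rest, the mean square velocity of the particles is thus $O(t^2)$. If the particles are initially separated, all but a fraction $O(t^4)$ of them stay isolated on $[0,t]$ and obey their own Newton laws. The first bound should be compared with the steady Stokes model. There Caflisch and Luke \cite{CL} predicted that the velocity variance of a disordered suspension diverges with the size of the tank, and \cite{DG20} obtains a bound independent of that size only in dimension larger than four, or under a hyperuniformity assumption. With inertia, no assumption on correlations is needed on bounded time intervals. Corollary \ref{sed} does not decide whether the fluctuations stay bounded as $t\to\infty$.

\section{Conclusion}

We have shown that an infinite homogeneous suspension in a three-dimensional Navier--Stokes fluid has a global weak evolution, at any volume fraction. The closest earlier results treat either finitely many bodies with finite total energy \cite{Fei,BFRZ25}, or a homogeneous fluid without bodies \cite{VF,FT}. We use the same test functions and the same class of shapes as \cite{BFRZ25}, but we never merge bodies. The compactness argument of Proposition \ref{det} is local, and it requires neither a bound in $L^\infty_tL^2_x$ nor any information on contacts.

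Lemma \ref{kin} is where the dimension enters. It fails in the plane, as the field equal to $x^\perp$ in the unit disc and to $x^\perp/|x|^2$ outside shows. The same example, extended along an axis, shows that in space the sets have to be bounded. This is why it matters that test functions vanish on infinite clusters.

Several questions remain. We do not prove uniqueness, and we do not exclude collisions or infinite clusters. Collisions can occur even for a single ball in a suitable container \cite{HT}. The zero flux condition and the energy inequality hold for the ensemble. We do not show that the solution can be chosen ergodic when $\PP$ is, so the spatial average of a single realization might not vanish. Finally, our estimates rely on inertia, and they do not cover the quasistatic Stokes dynamics or an imposed mean shear.

\section{Appendix}

\paragraph{Proof of Lemma \ref{ode}.}
(a) We equip $\mathcal V$ with the norm $\|\Delta^2v\|_{L^2}$, which is equivalent to the $H^4$ norm, and take as unknowns
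$$u\in\mathcal V,\qquad\Phi\in C(\overline\Omega;\R^3),\qquad(X_i,Q_i)\in\R^3\times\R^{3\times3}.$$
We write each integral $\int\rho F\,dx$ in (\ref{pen1}) as $\int_\Omega\rho(0,y)F(\Phi(y))\,dy$. We write each integral over $S_i$ as an integral over $\Sigma_{k_i}$, by means of $x=X_i+Q_iy$. Equation (\ref{pen2}) becomes
$$X_i'=\frac1{|\Sigma_{k_i}|}\int_{\Sigma_{k_i}}u(X_i+Q_iy)\,dy,\qquad Q_i'=Q_i[\widehat\omega_i],\qquad\widehat\omega_i=J_{\Sigma_{k_i}}^{-1}\int_{\Sigma_{k_i}}y\times Q_i^Tu(X_i+Q_iy)\,dy,$$
where $[\widehat\omega]$ is the matrix of $y\mapsto\widehat\omega\times y$. We add the equation $\Phi'=u\circ\Phi$, with $\Phi_0=\mathrm{id}$. The terms of (\ref{pen1}) that contain $\partial_tu$ add up to $a_\Phi(\partial_tu,\varphi)$, where
$$a_\Phi(v,\varphi)=\eps\int\Delta^2v\cdot\Delta^2\varphi+\int_\Omega\rho(0,y)\,(v\cdot\varphi)(\Phi(y))\,dy .$$
This form is symmetric, and it is coercive on $\mathcal V$ uniformly in $\Phi$. The space $\mathcal V$ embeds in the space of $C^2$ fields with bounded derivatives. Therefore $a_\Phi$ and all the other terms are Lipschitz on bounded sets, as functions of the unknowns and of $\rho(0)\in L^1(\Omega)$.

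The Cauchy--Lipschitz theorem gives a unique maximal solution, which depends continuously on the data. Along it $Q_i\in SO(3)$, and $\Phi_t$ is the volume preserving flow of $u$. So the rewritten system is equivalent to (\ref{pen1})--(\ref{pen3}). Taking $\varphi=u$ and using the orthogonality of $P_{S_i}$ gives (\ref{enid}). Its right-hand side is at most $C|g|L^{3/2}E^{1/2}$. Hence $E$, and with it all the unknowns, stay bounded on bounded time intervals, and the solution is global.

(b) By (\ref{enid}) there is $\Lambda$, depending on $L,\eps,N,n$ and $g$ but not on $\eta$, such that
$$\sup_{t\le n}\|u(t)\|_{C^1}\le\Lambda,\qquad\int_0^nd(u,S_i(t))^2\,dt\le\Lambda\eta .$$
This gives the first inequality in (\ref{close}) for $\eta$ small. For $r>0$ let
$$\gamma(r)=\min_k\ \min_{y\in\Sigma_k}|\Sigma_k\cap(y+B_r)| .$$
This number is positive, because each shape is compact and is the closure of its interior. The field $f=u-P_{S_i(t)}u$ is Lipschitz with constant $C\Lambda$. Averaging over $S_i(t)\cap(x+B_r)$, we get
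$$|f(t,x)|\le C\Lambda r+\gamma(r)^{-1/2}\,d(u,S_i(t))\qquad\text{for }x\in S_i(t).$$
Let $\Psi_t$ be the rigid displacement that maps $S_i^0$ onto $S_i(t)$ along the motion. It is the flow of $P_{S_i(t)}u$. For $x\in S_i^0$,
$$\big|\partial_t(\Phi_t(x)-\Psi_t(x))\big|\le\Lambda\,|\Phi_t(x)-\Psi_t(x)|+|f(t,\Psi_t(x))| .$$
By Gronwall's lemma, for $t\le n$,
$$|\Phi_t(x)-\Psi_t(x)|\le e^{\Lambda n}\Big(C\Lambda rn+\gamma(r)^{-1/2}(n\Lambda\eta)^{1/2}\Big).$$
We choose $r$, and then $\eta$, so that the right-hand side is at most $1/n$.\qed

\paragraph{Proof of Lemma \ref{ehr}.}
Let $O=U\setminus\bigcup_iS_i$, and let $(\psi_l)_{l\ge1}$ be a sequence in $C_c^\infty(O)^3$ that is dense in $L^2(O)^3$. Suppose that the inequality fails for every $M$. Then there are fields $w_M$ with $\|w_M\|_{H^1(B)}=1$ such that
$$\|\chi\curl w_M\|_{H^{-1}}>\alpha+M\sum_{i=1}^Nd(w_M,S_i)+M\sum_{l=1}^M\Big|\int w_M\cdot\curl\psi_l\Big| .$$
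The left-hand side is bounded, so both sums tend to zero. A subsequence converges to some $w$, weakly in $H^1(B)$ and strongly in $L^2(B)$. The limit is rigid on each $S_i$. It satisfies $\int\curl w\cdot\psi_l=0$ for all $l$, so $\curl w=0$ almost everywhere in $O$. By Lemma \ref{kin}, $\curl w=0$ in $U$. Therefore
$$\alpha<\|\chi\curl(w_M-w)\|_{H^{-1}}\le C_\chi\|w_M-w\|_{L^2(B)}\to0,$$
which is a contradiction.\qed

\paragraph{Proof of Lemma \ref{young}.}
Let $\pi$ be the law of $z$. For an open set $O\subset\mathcal B$ and an integer $N$, set
$$A=\{z\in\mathcal A:\ y_n(z)\notin O\text{ for all }n\ge N\}.$$
Given $\delta>0$, choose an open set $A'\supset A$ with $\pi(A'\setminus A)<\delta$. Since $A'\times O$ is open,
$$\Pi(A\times O)\le\Pi(A'\times O)\le\liminf_{n\to\infty}\pi\{z\in A':\ y_n(z)\in O\}\le\delta .$$
So $\Pi(A\times O)=0$. Let $O$ run through a countable base of $\mathcal B$, and $N$ through the integers. For $(z,y)$ outside the union of the corresponding null sets, every neighborhood of $y$ contains $y_n(z)$ for infinitely many $n$.\qed

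\end{document}
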